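# Boundary Conditions for Quantum Lattice Systems Are Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fannes and Werner showed that local restrictions of quantum equilibrium states need not be mixtures of Gibbs states of averaged Hamiltonians, and asked for a description of these restrictions in terms of the local interaction. We show that no effective description exists, even approximately. For the classical Ising model on $\mathbb Z^2$ with any fixed rational coupling $J>0$, it is undecidable whether an event in a finite region has probability at least $1-\delta$ in some quantum environment, or at most $\delta$ in all of them. Hence the Dobrushin–Lanford–Ruelle description, and every enumerable family of valid local inequalities, errs by the largest possible amount. With a quantum interior, one classical boundary spin suffices for undecidability. For a classical interior we also determine exactly which interior and boundary algebras admit the Dobrushin–Lanford–Ruelle description.

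**Mathematics Subject Classification:** 82B10, 82B20, 46L60, 03D35

## 1. Introduction

In a classical lattice system, the Dobrushin–Lanford–Ruelle (DLR) equations reduce the influence of an arbitrary exterior on a finite region to a finite list of possibilities. Whatever the exterior may be, the equilibrium distribution in the region is a mixture of Gibbs distributions with fixed boundary configurations.

Fannes and Werner [FW] found that the quantum analogue of this statement, which they call the DLR-inclusion, is false. Their strongest example has a classical interior and a classical boundary with three configurations. It is derived from a result of Gaudin [Gau] by compactness, and gives neither the size of the interior nor the size of the violation. They asked whether the set $\mathcal E_{\rm R}$ of possible reduced equilibrium states has some other simple description, and proposed energy-entropy inequalities as an outer approximation.

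We answer this question in the negative. The set $\mathcal E_{\rm R}$ is not computable, already for the two-dimensional Ising model at a fixed, arbitrarily high temperature (Theorem 2). Any computable inner or outer approximation has, for suitable regions, total variation distance arbitrarily close to $1$ from $\mathcal E_{\rm R}$. The same holds for a quantum interior coupled to a single classical spin (Theorem 3). We also locate the onset of the failure found in [FW]. For an interior with $n$ configurations, the DLR-inclusion holds for all interactions precisely if $n\le2$, or the boundary algebra has dimension at most two, or $n=3$ and the boundary is classical (Theorem 1).

Two later theorems enter the proofs. One is Stahl's proof [Sta] of the Bessis–Moussa–Villani conjecture, which is stated as an open problem at the end of [FW]. The other is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen [JNVWY] on nonlocal games. Our task is to extract a strategy for such a game from finitely many classical probabilities, although the boundary observables commute and the exterior Hamiltonian is uncontrolled.

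Reduced equilibrium states are much studied for particular baths, under the name of mean force Gibbs states [TMCA]. When the interaction is known on the whole lattice, Fawzi, Fawzi and Scalet [FFS] obtain convergent bounds on them from matrix energy-entropy inequalities. Our result excludes a counterpart of their theorem for an unknown exterior. The undecidability results of [CPW, XSW] concern ground states of specially designed infinite systems. Here the temperature is positive and the subsystem is finite.

As in [FW], the exterior is an arbitrary finite quantum system, with no locality or translation invariance imposed. Thermodynamic limits of such systems are covered, since $\mathcal E_{\rm R}$ is closed.

Section 2 fixes notation, and Section 3 classifies the cases in which the DLR-inclusion holds. Section 4 connects games with partition functions. Sections 5 and 6 contain the undecidability theorems.

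## 2. Reduced equilibrium states

Let $\mathcal A_{\rm int}$ and $\mathcal A_{\rm bd}$ be finite-dimensional C\*-algebras, and let $H=H^*\in\mathcal A_{\rm int}\otimes\mathcal A_{\rm bd}$. The inverse temperature is absorbed into $H$. An *environment* is a finite-dimensional Hilbert space $\mathcal K$ with a faithful unital representation of $\mathcal A_{\rm bd}$, together with a Hermitian operator $V$ on $\mathcal K$.

Following [FW], $\mathcal E_{\rm R}$ is the closure of the set of restrictions to $\mathcal A_{\rm int}$ of the Gibbs states of $H+1\otimes V$, over all environments. The set $\mathcal E_{\rm AH}$ consists of the Gibbs states of the averaged Hamiltonians $({\rm id}\otimes\rho)(H)$, with $\rho$ a state of $\mathcal A_{\rm bd}$. One always has $\operatorname{conv}\mathcal E_{\rm AH}\subset\mathcal E_{\rm R}$ [FW, Section 3]. The opposite inclusion is the *DLR-inclusion*.

If $\mathcal A_{\rm int}=\mathcal C(X)$ is classical, $H$ is a function $x\mapsto H(x)\in\mathcal A_{\rm bd}$. The two kinds of states are then
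$$\mu^V(x)\propto Z(x)=\operatorname{Tr}e^{-H(x)-V},\qquad \mu^\rho(x)\propto e^{-\rho(H(x))}.\tag{2.1}$$

We need the large-potential limit of [FW] with an error bound that is uniform in the dimension.

**Lemma 1.** *Let $P$ be a projection on a space of dimension at most $r\operatorname{rank}P$. Let $W,Y$ be Hermitian, with $WP=0$, $W\ge g(1-P)$, $g>0$, and $\|Y\|\le a$. Then, with $\operatorname{Tr}_P$ the trace on the range of $P$,*
$$1\le\frac{\operatorname{Tr}e^{-W-Y}}{\operatorname{Tr}_Pe^{-PYP}}\le e^{2a^2/g}+r\,e^{2a-g/2}.$$

**Proof.** The lower bound is Peierls' inequality for an eigenbasis of $PYP$ in the range of $P$. Estimating the off-diagonal blocks of $Y$ by $2a\|\xi\|\|\eta\|\le(2a^2/g)\|\xi\|^2+(g/2)\|\eta\|^2$ gives
$$W+Y\ge PYP-(2a^2/g)P+(g/2-a)(1-P).$$
The upper bound follows from monotonicity of $\operatorname{Tr}\exp$ and from $\operatorname{Tr}_Pe^{-PYP}\ge e^{-a}\operatorname{rank}P$. ∎

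In particular, let $\Gamma:\mathcal H\to\mathcal K$ be an isometry, let $V_0$ be Hermitian on $\mathcal H$, and put $V_g=\Gamma V_0\Gamma^*+g(1-\Gamma\Gamma^*)$. Then
$$\lim_{g\to\infty}\operatorname{Tr}e^{-Y-V_g}=\operatorname{Tr}e^{-\Gamma^*Y\Gamma-V_0}.\tag{2.2}$$
Thus an environment can compress the boundary observables to any subspace.

Finally, *Stahl's theorem* [Sta] states that for Hermitian matrices $A,B$ there is a positive measure $\nu$, supported in the convex hull of the spectrum of $B$, such that
$$\operatorname{Tr}e^{A+tB}=\int e^{ts}\,\nu(ds),\qquad t\in\mathbb R.\tag{2.3}$$

## 3. The range of validity of the DLR-inclusion

**Theorem 1.** *Let $\mathcal A_{\rm int}=\mathcal C(\{1,\dots,n\})$. The DLR-inclusion holds for all $H\in\mathcal A_{\rm int}\otimes\mathcal A_{\rm bd}$ if and only if one of the following holds:*

1. *$n\le2$;*
2. *$n=3$ and $\mathcal A_{\rm bd}$ is Abelian;*
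3. *$\dim\mathcal A_{\rm bd}\le2$.*

Case 1, and the intersection of cases 2 and 3, are in [FW]. The use of the Golden–Thompson inequality below is also taken from there.

**Proof of sufficiency.** The set $\operatorname{conv}\mathcal E_{\rm AH}$ is compact. By separation, the DLR-inclusion says that for every $c\in\mathbb R^n$
$$\sum_xc_xe^{-\rho(H(x))}\ge0\ \text{ for all }\rho\quad\Longrightarrow\quad\sum_xc_xZ(x)\ge0\ \text{ for all environments}.\tag{3.1}$$
Assume the left-hand side.

Suppose first that $c_x\ge0$ for all $x\ne1$. Let $\rho$ be the Gibbs state of $H(1)+V$. The Peierls–Bogoliubov inequality $Z(x)\ge Z(1)e^{\rho(H(1)-H(x))}$ gives the conclusion of (3.1).

Suppose next that $c_x\le0$ for all $x\neq1$ and that $\mathcal A_{\rm bd}$ is Abelian. The hypothesis for pure states says that $\sum_xc_xe^{H(1)-H(x)}\ge0$. By the Golden–Thompson inequality,
$$\sum_xc_xZ(x)\ge\operatorname{Tr}\Big(\sum_xc_xe^{H(1)-H(x)}\Big)e^{-H(1)-V}\ge0 .$$
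The $c_x$ cannot all be negative, and among three numbers at most one is negative or at most one is positive. This settles cases 1 and 2.

In case 3 we may assume $H(x)=a_x+b_xE$ with a projection $E\ne0,1$. By (2.3), $Z(x)=\int_{[0,1]}e^{-a_x-b_xs}\nu(ds)$ with $\nu$ independent of $x$. Every $s\in[0,1]$ is of the form $\rho(E)$, so (3.1) holds. ∎

Necessity follows from two examples, because a violation of (3.1) persists when configurations with $c_x=0$ are added. The headings use the shorthand of [FW] for the interior and boundary algebras.

**Example 1: C3Q2.** *The DLR-inclusion fails for $n=3$ and every non-Abelian $\mathcal A_{\rm bd}$.*

Let $s_1,s_3$ be Pauli matrices in a $2\times2$ corner of $\mathcal A_{\rm bd}$. Put $H(1)=0$, $H(2)=-s_3-s_1$ and $H(3)=-s_3+s_1$. For any state, $a=\rho(s_1)$ and $b=\rho(s_3)$ satisfy $a^2+b^2\le1$. Therefore
$$\frac{\mu^\rho(2)+\mu^\rho(3)}{2\mu^\rho(1)}=e^b\cosh a\le e^{b+(1-b^2)/2}\le e .$$
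Now compress to $\mathbb C^2$ by (2.2) and take $V_0=-2s_3$. The same ratio becomes
$$\frac{\cosh\sqrt{10}}{\cosh2}\ge\exp(\sqrt{10}-2-e^{-4})>e .$$

**Example 2: C4C3.** *The DLR-inclusion fails for $n=4$ and every Abelian $\mathcal A_{\rm bd}$ of dimension at least three.*

Let $E_1,E_2$ be distinct minimal projections, and let $H$ take the values $0$, $-\varepsilon E_1$, $-\varepsilon E_2$, $-\varepsilon(E_1+E_2)$. The vector $c=(1,-1,-1,1)$ satisfies the hypothesis of (3.1), since $(e^{\varepsilon\rho(E_1)}-1)(e^{\varepsilon\rho(E_2)}-1)\ge0$.

Compress to $\mathbb C^3$, so that $E_1,E_2$ become the first two diagonal matrix units, and take
$$-V_0=K=\begin{pmatrix}0&-t^2/4&t\\-t^2/4&0&t\\t&t&0\end{pmatrix}.$$
Then $(e^{sK})_{12}=\frac12t^2s(s-\frac12)+O(t^3)$. Hence
$$\lim_{\varepsilon\to0}\varepsilon^{-2}\sum_xc_xZ(x)=\int_0^1(e^{sK})_{12}\,(e^{(1-s)K})_{21}\,ds=-\frac{t^4}{480}+O(t^5),$$
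which is negative for small $t\neq0$. This completes the proof of Theorem 1. In particular, the smallest interior for the last example of [FW] has exactly four configurations.

## 4. Nonlocal games and partition functions

A *test* consists of a set $L$ of $m$ labels, a partition of $L$ into $k$ *questions* $q\subset L$, and a set of *forbidden pairs* $\{l,l'\}$. Each question has at least two elements, and the members of a forbidden pair lie in different questions. For operators $M_l$ and $I\subset L$ we write $M_I=\sum_{l\in I}M_l$.

A *strategy* is a family of matrices $M_l\ge0$ with $M_q=1$ for every question $q$. The test is *solvable* if some strategy consists of projections with $M_lM_{l'}=0$ for all forbidden pairs. It is *frustrated* if, for every strategy and every density matrix $D$,
$$\sum_{\{l,l'\}\ \rm forbidden}\operatorname{Tr}\big(D^{1/2}M_lD^{1/2}M_{l'}\big)\ge\tfrac12.\tag{4.1}$$

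We use the main theorem of [JNVWY] in the following form:

> *There is an algorithm that assigns a test to every Turing machine. The test is solvable if the machine halts, and frustrated otherwise.*

Indeed, [JNVWY] constructs a two-player game from the machine. If the machine does not halt, no finite-dimensional quantum strategy wins with probability above $\frac12$. If it halts, there is a perfect finite-dimensional projective strategy that is consistent: $(M\otimes1)\psi=(1\otimes M)\psi$ for each of its projections $M$, where $\psi$ is the shared vector.

Take as labels the triples (player, question, answer), and forbid the losing combinations for those question pairs that are asked. The terms of (4.1) are the probabilities obtained when the players measure $M_l$ and $M_{l'}^T$ on a purification of $D$. So the sum dominates a losing probability. In the halting case, consistent projections commute with the reduced density matrix of $\psi$, and their restrictions to its support solve the test.

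We now express a test by partition functions. Fix a rational $\kappa>0$, and put $\theta=\kappa/k$ and $w=e^\theta$. Let $I$ run over the questions, the singletons and the forbidden pairs. Define coefficients $c_{I,n}$ by
$$\varphi_I(u)=\sum_{n=0}^4c_{I,n}u^n=\begin{cases}(u-w)^2&I\text{ a question},\\(u-1)^2(u-w)^2&\text{otherwise}.\end{cases}$$
For matrices $0\le E_l\le1$ and a Hermitian $U$, the *defect* is
$$\Delta(E,U)=\sum_I\sum_{n=0}^4c_{I,n}\,\frac{\operatorname{Tr}e^{-U+n\kappa E_I}}{\operatorname{Tr}e^{-U}}.\tag{4.2}$$

**Proposition.** *From $\kappa$ and the test one can compute a rational $\gamma>0$, and for each rational $\varepsilon>0$ a number $g$, with the following properties.*

*(a) Suppose the test is solvable on $\mathcal H$. On $(\mathbb C^2)^{\otimes L}\otimes\mathcal H$, let $E_l$ project onto spin $l$ being up. Then $\Delta(E,U)\le\varepsilon$ for some $U$ with $\|U\|\le g$.*

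*(b) If the test is frustrated, then $\Delta(E,U)\ge\gamma$ for all $E$ and $U$, in every dimension.*

Part (b) needs some preparation. Normalize $U$ so that $D=e^{-U}$ is a density matrix. Let $\rho$ be its state and $p_i=e^{-u_i}$ its eigenvalues. In an eigenbasis of $U$, the Duhamel two-point function [DLS] of Hermitian matrices is
$$(A,B)=\sum_{i,j}\ell_{ij}A_{ij}B_{ji},\qquad\ell_{ij}=\int_0^1p_i^sp_j^{1-s}ds .$$
It is a scalar product, with norm $\|A\|_D\le\|A\|$ and $(1,A)=\rho(A)$. The first two derivatives of $\operatorname{Tr}e^{-U+tA}$ at $t=0$ are $\rho(A)$ and $\|A\|_D^2$.

Convexity of $s\mapsto p_i^sp_j^{1-s}$ gives $0\le\ell_{ij}-\sqrt{p_ip_j}\le\frac12(p_i+p_j)-\ell_{ij}$. Hence the symmetric form $d(A,B)=(A,B)-\operatorname{Tr}(D^{1/2}AD^{1/2}B)$ satisfies
$$0\le d(A,A)\le\rho(A^2)-\|A\|_D^2.\tag{4.3}$$

The Duhamel norm does not behave well under products. The next lemma avoids this difficulty by cutting the spectrum of $U$ into windows. Spectral slicing of a state is used for a related purpose in [Vid], where the measurements are exactly normalized from the start.

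**Lemma 2.** *Let $0\le A_l\le k$ for $l\in L$, and let $\|A_q-1\|_D\le\xi$ for all questions $q$. For every $\Omega>0$ there is a strategy with*
$$\|A_l-M_l\|_D\le k\sqrt{2m/\Omega}+(2k+1)e^{\Omega/2}\xi,\qquad l\in L .$$

**Proof.** Partition $\mathbb R$ into half-open intervals of length $\Omega$, with a uniformly random offset. Let $\Pi$ delete the matrix elements for which $u_i$ and $u_j$ lie in different intervals. A given element is deleted with probability at most $|u_i-u_j|/\Omega$, and
$$\ell_{ij}|u_i-u_j|=|p_i-p_j|\le p_i+p_j.$$
The mean of $\sum_l\|A_l-\Pi A_l\|_D^2$ is therefore at most $2\sum_l\rho(A_l^2)/\Omega\le2mk^2/\Omega$. Fix an offset for which this bound holds.

Let $\tilde U$ arise from $U$ by rounding each $u_i$ up to the end of its interval. For block diagonal $X$ put $\|X\|_2^2=\operatorname{Tr}e^{-\tilde U}X^*X$. Since $\tilde U$ is scalar on each block, $\|YXY'\|_2\le\|Y\|\,\|X\|_2\,\|Y'\|$ for block diagonal $Y,Y'$. Comparing weights within a block gives, for Hermitian block diagonal $X$,
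$$\|X\|_2\le\|X\|_D\le e^{\Omega/2}\|X\|_2.\tag{4.4}$$

Fix a question $q$, and put $G=\Pi A_q$ and $R=\max(G,1)^{-1/2}$. The map $\Pi$ is positive, unital and contracts $\|\cdot\|_D$, so $\|G-1\|_2\le\xi$. By functional calculus, both $1-R$ and $1-RGR$ lie between $0$ and $|G-1|$ and commute with $G$. Their $2$-norms are thus at most $\xi$.

For $l\in q$ let $M_l=R(\Pi A_l)R$, and add $1-RGR$ to one of these operators. This defines a strategy with $\|M_l-\Pi A_l\|_2\le(2k+1)\xi$. Now apply (4.4). ∎

**Proof of the Proposition.** (a) Let $M_l$ solve the test. Let $e_l\in(\mathbb C^2)^{\otimes L}$ be the basis vector in which only spin $l$ is up. Then
$$\Gamma\psi=k^{-1/2}\sum_le_l\otimes M_l\psi$$
is an isometry with $\Gamma^*E_l\Gamma=M_l/k$. Take $U=g(1-\Gamma\Gamma^*)$. By (2.2), $\Delta$ converges as $g\to\infty$ to the normalized trace of $\sum_I\varphi_I(w^{M_I})$. This vanishes, because $M_I$ is the identity for a question and a projection for the other $I$. Lemma 1, with $r=2^m$ and $a=4\kappa m$, gives a computable rate of convergence that is independent of $\mathcal H$.

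(b) Put $\eta=1/(3m^2(k+3))$ and $\Omega=8mk^2/\eta^2$. Choose a rational $\gamma>0$ with
$$\sqrt\gamma\le\theta^2\eta,\qquad(2k+1)e^{\Omega/2}\sqrt\gamma\le\theta\eta/2 .$$
Suppose that $\Delta(E,U)<\gamma$, and put $A_l=kE_l$. By (2.3) there are probability measures $\nu_I$ on $[0,\infty)$ with $\operatorname{Tr}e^{-U+tA_I}=\int e^{ts}\nu_I(ds)$. Their first two moments are $\rho(A_I)$ and $\|A_I\|_D^2$. Moreover,
$$\Delta=\sum_I\int\varphi_I(e^{\theta s})\,\nu_I(ds)$$
is a sum of non-negative terms. For $s\ge0$ we have $|e^{\theta s}-1|\ge\theta s$ and $|e^{\theta s}-w|\ge\theta|s-1|$. For a question this gives
$$\|A_q-1\|_D^2=\int(s-1)^2\nu_q(ds)\le\gamma/\theta^2 .$$
For the other $I$ it gives
$$\big|\,\|A_I\|_D^2-\rho(A_I)\big|\le\Big(\int s^2(s-1)^2\nu_I(ds)\Big)^{1/2}\le\eta.\tag{4.5}$$

By Lemma 2 there is a strategy with $\|A_l-M_l\|_D\le\eta$. Since $\|A_l\|_D\le k$ and $\|M_l\|_D\le1$, replacing $A$ by $M$ changes each $\rho(A_l)$ by at most $\eta$, and each $(A_l,A_{l'})$ by at most $(k+1)\eta$. From (4.3), $M_l^2\le M_l$ and (4.5) we get
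$$d(M_l,M_l)\le\rho(M_l)-\|M_l\|_D^2\le(k+3)\eta .$$
By the Cauchy–Schwarz inequality, $|d(M_l,M_{l'})|\le(k+3)\eta$.

For a forbidden pair, apply (4.5) to $\{l\}$, $\{l'\}$ and $\{l,l'\}$. This gives $|(A_l,A_{l'})|\le3\eta/2$, and hence
$$\operatorname{Tr}\big(D^{1/2}M_lD^{1/2}M_{l'}\big)=(M_l,M_{l'})-d(M_l,M_{l'})\le2(k+3)\eta .$$
There are at most $m^2/2$ forbidden pairs. So the sum in (4.1) is at most $\frac13$, and the test is not frustrated. ∎

## 5. The Ising model in a quantum environment

For finite $\Lambda\subset\mathbb Z^2$ let
$$H_\Lambda=-J\sum_{\langle ij\rangle\cap\Lambda\ne\emptyset}\sigma_i\sigma_j,\qquad\sigma_i=\pm1,$$
where the sum is over nearest-neighbour bonds. The spins in $\Lambda$ generate $\mathcal A_{\rm int}$, and their neighbours outside $\Lambda$ generate $\mathcal A_{\rm bd}$. Both algebras are Abelian. We write $\mathcal E_{\rm R}(\Lambda)$ for the set of reduced equilibrium states.

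**Theorem 2.** *Fix rational numbers $J>0$ and $0<\delta<\frac12$. There is an algorithm that assigns to every Turing machine a finite connected region $\Lambda$, an event $S\subset\{\pm1\}^\Lambda$ and a number $v$, such that:*

1. *if the machine halts, $\mu^V(S)\ge1-\delta$ for some environment with $\|V\|\le v$;*
2. *if it does not halt, $\mu(S)\le\delta$ for all $\mu\in\mathcal E_{\rm R}(\Lambda)$.*

**Proof.** Take the test belonging to the machine, and put $\kappa=4J$. An integer $N$ will be chosen below.

*The region.* Let $\Lambda$ be the rectangle $\{1,\dots,4Nm+3\}\times\{-2,\dots,2\}$ with the *holes* $(4j,0)$, $1\le j\le Nm$, removed. The four neighbours of a hole are its *probes*. The other three neighbours of a probe lie in $\Lambda$ and are not probes.

Index the holes by $(i,l)\in\{1,\dots,N\}\times L$, and write their spins as $2E_{i,l}-1$. Let $x_i$ be the configuration of the $4m$ probes of group $i$, and $z$ the configuration of all spins in $\Lambda$ that are not probes. If $n$ probes of a hole are up, its four bonds contribute
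$$-J(2n-4)(2E-1)=-\kappa nE+8JE+J(2n-4).\tag{5.1}$$
Therefore, with $n_l(x_i)$ the number of up probes at the hole $(i,l)$,
$$H_\Lambda=H_0(z)+8J\sum_{i,l}E_{i,l}+\sum_i\Big(h_i(x_i,z)-\kappa\sum_ln_l(x_i)E_{i,l}\Big).$$
Here $H_0(z)$ involves only boundary spins outside the rectangle. The $h_i$ are real functions with $|h_i|\le16Jm$.

*An observable for the defect.* For each pair $(I,n)$ in (4.2), choose a probe configuration $x^{I,n}$ with $n_l=n$ for $l\in I$ and $n_l=0$ otherwise. Define
$$f_i(x_i,z)=e^{h_i(x_i,z)}\sum_{(I,n):\,x^{I,n}=x_i}c_{I,n}.$$
These functions have a computable bound $|f_i|\le b$ that is independent of $N$.

Take any environment, and condition $\mu^V$ on $z$ and on all $x_j$ with $j\ne i$. Put
$$U=V+H_0(z)+8J\sum_{j,l}E_{j,l}-\kappa\sum_{j\ne i}\sum_ln_l(x_j)E_{j,l}.$$
By (2.1), the conditional probability of $x_i$ is
$$\zeta^{-1}\,e^{-h_i(x_i,z)}\,\frac{\operatorname{Tr}\exp\big(-U+\kappa\sum_ln_l(x_i)E_{i,l}\big)}{\operatorname{Tr}e^{-U}},$$
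with a normalization factor $\zeta$. The quotient of traces lies in $[1,e^{16Jm}]$. Hence $C^{-1}\le\zeta\le C$ for a fixed integer $C\ge2^{4m}e^{32Jm}$. By the choice of $f_i$,
$$\mathbb E\big[f_i\mid z,(x_j)_{j\ne i}\big]=\Delta(E_{i,\cdot},U)/\zeta.\tag{5.2}$$

Put $\alpha=\gamma/(4C)$. If the machine does not halt, part (b) of the Proposition shows that (5.2) is at least $4\alpha$, for every environment and every conditioning.

If the machine halts, apply part (a) with $\varepsilon=\alpha/C$. Give each group its own copy of the space and potential found there, and call the potentials $U_i$. Add a factor $\mathbb C^2$ for each outer boundary spin, and take
$$V=\sum_iU_i-8J\sum_{i,l}E_{i,l},\qquad\|V\|\le v:=N(g+8Jm).$$
Then $U-U_i$ acts only on the other tensor factors, and cancels in (4.2). So (5.2) is at most $\alpha$ for every conditioning.

*The event.* In either case, the same bound holds for $\bar f_i=\mathbb E[f_i\mid z,x_1,\dots,x_{i-1}]$, which is an average of (5.2). Since $f_i$ depends only on $(x_i,z)$, the variables $f_i-\bar f_i$ are martingale differences. They are therefore orthogonal, and each has variance at most $b^2$.

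Choose $N\ge b^2/(\alpha^2\delta)$ and put $F=N^{-1}\sum_if_i$. By Chebyshev's inequality, with probability at least $1-\delta$ we have $F<2\alpha$ in the halting case and $F>3\alpha$ in the other case.

For each configuration, compute a rational approximation to $F$ with error less than $\alpha/2$. Let $S$ be the set where this approximation is at most $5\alpha/2$. Then $\{F<2\alpha\}\subset S\subset\{F\le3\alpha\}$. This proves both claims for the distributions $\mu^V$, and the second passes to the closure. ∎

To state the consequences, consider any family $\mathcal E(\Lambda)$ of sets of distributions, and put
$$\pi_{\mathcal E}(\Lambda,S)=\sup\{\mu(S):\mu\in\mathcal E(\Lambda)\}.$$
Call the family *effective* if an algorithm, given $(\Lambda,S)$, lists rational numbers with infimum $\pi_{\mathcal E}(\Lambda,S)$. No rate of convergence is required. We write $\pi_{\rm R}$ in the case $\mathcal E=\mathcal E_{\rm R}$.

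**Corollary.** *Let $J,\delta$ be as in Theorem 2, and let $\mathcal E$ be effective.*

*(a) If $\mathcal E(\Lambda)\subset\mathcal E_{\rm R}(\Lambda)$ for all $\Lambda$, then some $(\Lambda,S)$ has $\pi_{\mathcal E}<\delta$ and $\pi_{\rm R}\ge1-\delta$.*

*(b) If $\mathcal E(\Lambda)\supset\mathcal E_{\rm R}(\Lambda)$ for all $\Lambda$, then some $(\Lambda,S)$ has $\pi_{\rm R}\le\delta$ and $\pi_{\mathcal E}\ge1-\delta$.*

**Proof.** Apply Theorem 2 with $\delta/2$. If (a) were false, a machine would fail to halt exactly when $\pi_{\mathcal E}<\delta$. If (b) were false, it would fail to halt exactly when $\pi_{\mathcal E}<1-\delta$. In either case the non-halting machines could be enumerated, which is impossible. ∎

Part (a) applies to $\operatorname{conv}\mathcal E_{\rm AH}$, for which $\pi_{\mathcal E}$ is the maximum of an explicit Lipschitz function on a cube. For the same reason it applies to the environments whose dimension and potential are bounded by any given computable function of $\Lambda$.

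Part (b) applies to any outer approximation defined by a recursively enumerable list of linear inequalities, with computable coefficients, in the probabilities and finitely many auxiliary variables in $[0,1]$. To see this, replace each inequality by a sequence of slightly weaker rational ones. The linear programs formed from finite parts of the list converge to $\pi_{\mathcal E}$ by compactness. Since $a\ln(a/b)=\sup_{t\in\mathbb Q}\big(a(1+t)-be^t\big)$, this covers the energy-entropy inequalities of [FW], together with every enumerable strengthening of them.

The maximal failure of the DLR-inclusion can also be seen without [JNVWY]. Take a solvable test that has no solution by numbers $M_l\in\{0,1\}$, such as the magic square game built on the observables of [Mer]. In an averaged Hamiltonian the $E_l$ are numbers. Then $\Delta=\sum_I\varphi_I(e^{\kappa E_I})$ is a continuous function on $[0,1]^L$, and a zero would give the solution $M_l=kE_l$. Its minimum is thus positive, and can replace $\gamma$ in the proof of Theorem 2.

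## 6. A single boundary spin

By Theorem 1, a classical interior coupled to one classical spin always obeys the DLR-inclusion. For a quantum interior, one spin already produces the full difficulty.

**Theorem 3.** *Fix a rational $0<\delta<\frac12$, and let $\mathcal A_{\rm bd}=\mathcal C(\{0,1\})$. There is an algorithm that assigns to every Turing machine an algebra $\mathcal A_{\rm int}$, a projection $S\in\mathcal A_{\rm int}$ and an interaction with rational matrix elements, such that $\max\{\omega(S):\omega\in\mathcal E_{\rm R}\}$ is at least $1-\delta$ if the machine halts, and at most $\delta$ otherwise.*

The proof moves the Ising boundary into the interior. It uses a second-order perturbative gadget, in the manner of [KKR], and a Schrieffer–Wolff transformation [BDL].

**Proof.** Take $\Lambda,S,v$ from Theorem 2, with $J=1$ and $\delta/2$ in place of $\delta$. Number the boundary configurations $y=1,\dots,r$, and write $H(x,y)$ for the values of $H_\Lambda$. In the matrix algebra $\mathcal M_r$, with matrix units $e_{yy'}$, put
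$$B=\sum_yy\,e_{yy},\qquad h=\sum_{y\ne y'}e_{yy'}.$$
Let $\mathcal A_{\rm int}=\mathcal C(\{\pm1\}^\Lambda)\otimes\mathcal M_r$, and let the projection $E$ generate $\mathcal A_{\rm bd}$. For a large integer $\lambda$ define
$$H'(x)=\sum_yH(x,y)e_{yy}+\lambda h+\lambda^2\big(B^2-2r\,B\otimes E\big).$$

Only the first term depends on $x$. For any environment $\mathcal K'$ of $H'$, the other terms may be counted as part of an exterior potential for $H_\Lambda$ on $\mathbb C^r\otimes\mathcal K'$. So the distribution of $x$ lies in $\mathcal E_{\rm R}(\Lambda)$. This settles the non-halting case for every $\lambda$.

Suppose the machine halts, and let $(\mathcal K,V)$ be the environment from Theorem 2. Let $F_y$ be the projections on $\mathcal K$ that represent the boundary configurations, and put $B'=\sum_yyF_y$. Take $\mathcal K'=\mathcal K\oplus\mathcal K$, with $E$ the projection onto the first summand. The isometry
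$$\Gamma\psi=(B'/r)^{1/2}\psi\oplus(1-B'/r)^{1/2}\psi$$
satisfies $\Gamma^*(rE)\Gamma=B'$. By (2.2) and closedness of $\mathcal E_{\rm R}$, we may therefore replace $rE$ by $B'$ and choose any potential on $\mathcal K$. We choose $\lambda^2B'^2+\lambda V_1+V_2$, where
$$V_1=-\tfrac12\sum_{y,y'}(y-y')^2F_yVF_{y'}$$
and $V_2$ is specified below. The total Hamiltonian on $\mathbb C^r\otimes\mathcal K$ is then $\lambda^2Q+\lambda T+Y_x$, with
$$Q=(B-B')^2,\qquad T=h+V_1,\qquad Y_x=\sum_yH(x,y)e_{yy}+V_2 .$$

The kernel projection of $Q$ is $P=\sum_ye_{yy}\otimes F_y$. We have $Q\ge P^\perp$ and $PTP=0$. Identify the range of $P$ with $\mathcal K$ by $\psi\mapsto\sum_y|y\rangle\otimes F_y\psi$. Put $K=PTQ^{-1}TP$, with the inverse taken on the range of $P^\perp$.

For $y\ne y'$, only the two terms containing one $h$ and one $V_1$ contribute to $F_yKF_{y'}$. They give
$$F_yKF_{y'}=2(y-y')^{-2}F_yV_1F_{y'}=-F_yVF_{y'}.$$
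Hence $V_2:=V+K$ commutes with all $F_y$, and
$$PY_xP-K=\sum_yH(x,y)F_y+V.\tag{6.1}$$

The anti-Hermitian operator $R=Q^{-1}TP-PTQ^{-1}$ satisfies $[R,Q]=-TP-PT$. Taylor's formula gives
$$e^{R/\lambda}(\lambda^2Q+\lambda T+Y_x)e^{-R/\lambda}=W+Y_x'+O(1/\lambda),$$
where
$$W=\lambda^2Q+\lambda P^\perp TP^\perp,\qquad Y'_x=Y_x+[R,T]+\tfrac12[R,[R,Q]].$$
Since $P[R,T]P=-2K$ and $P[R,[R,Q]]P=2K$, the operator $PY'_xP$ equals (6.1). Also $WP=0$, and $W\ge\frac12\lambda^2P^\perp$ once $\lambda\ge2\|T\|$.

The norms of $Q,T,R,Y_x$ have computable bounds in terms of $r$, $v$ and $\|H_\Lambda\|$. So do $\|Y'_x\|$ and the constant in the norm estimate $O(1/\lambda)$. The dimension of $\mathbb C^r\otimes\mathcal K$ is $r\operatorname{rank}P$. By Lemma 1 we can thus compute a $\lambda$, without knowing $\mathcal K$ or $V$, such that for all $x$
$$1-\delta/4\le\operatorname{Tr}e^{-\lambda^2Q-\lambda T-Y_x}\big/Z(x)\le1+\delta/4 .$$
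Here $Z(x)$ is the partition function (2.1) for $H_\Lambda$ and $V$. The probability of $S$ is then at least $(1-\delta/2)^2\ge1-\delta$. ∎

The Corollary carries over to these interactions with the same proof.

We close with a comment on the shape of the regions. The holes in Theorem 2 serve only to expose a boundary spin to five equally spaced values of the field. For the nearest-neighbour model with spins in $\{-2,\dots,2\}$, a single probe does this: with probe spin $n-2$ and boundary spin $4E-2$, the bond is again (5.1). Take as probes every second site on one side of a square, away from the corners, and replace $\mathbb C^2$ by $\mathbb C^5$ in part (a) of the Proposition. The same proof then gives Theorem 2 for that model with $\Lambda$ a square. Our method does not decide the two-valued case.

**Problem.** *Does Theorem 2 hold for the Ising model when $\Lambda$ is required to be a square?*
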